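\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Eigenmaps of the full twist]{Cell $2$-representations and eigenmaps\\ of the full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias and Hogancamp conjectured that the Rouquier complex of the full twist is categorically diagonalizable for every finite Coxeter group, and proved this in type $A$. We show that the conjecture fails in types $H_3$, $H_4$, $E_7$ and $E_8$. The obstruction is a sign which is detected on cell $2$-representations. We also show that, in any characteristic, the half twist acts on each cell by a shift and an involution of the indecomposable objects. This proves the conjecture of Elias and Jensen on the action of the longest element on the $p$-canonical basis.
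\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The full twist of a finite Coxeter group $W$ is a central element of the braid group, and its image in the Hecke algebra is diagonalizable. Mathas \cite{Ma} and Lusztig \cite{Lu2} proved a finer statement: on each Kazhdan-Lusztig cell module the half twist acts as a scalar times an involution of the basis.

Both twists lift to complexes of Soergel bimodules, see \cite{Ro}. In the theory of categorical diagonalization developed by Elias and Hogancamp in \cite{EH1}, an eigenvalue of a complex is replaced by an \emph{eigenmap}, which is a chain map to it from a shift of the monoidal unit. In \cite{EH2} they conjectured that the full twist is categorically diagonalizable for every finite Coxeter group, and they proved this in type $A$. Elias and Jensen \cite{EJ} later conjectured that the description of the action of the twists on cells survives in characteristic $p$, with $p$-cells and the $p$-canonical basis in place of the classical ones. They proved the categorical form of their conjecture in type $C_2$, and its decategorified form was confirmed by computer in rank at most six.

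We approach these problems through the cell $2$-representations of Mazorchuk and Miemietz \cite{MM}. The key fact from \cite{MM} is that each cell has a distinguished simple module from which all other simple modules of the cell arise as tops of translates. Section~\ref{s2} fixes the setup. In Section~\ref{s3} we deduce from this fact that the category attached to a cell is connected and that each of its simple modules generates all the others. In Section~\ref{s4} we conclude that the half twist acts on this category as a shifted exact equivalence, which gives our first result.

\begin{theorem}\label{thmA}
In any characteristic, modulo higher cells, the half twist sends each indecomposable object of the Hecke category to a shift of an indecomposable object. The shift depends only on the two-sided cell, and the resulting permutation is an involution preserving all left cells.
\end{theorem}

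This proves the decategorified conjecture of \cite{EJ} in general. The categorical conjecture also predicts that the terms from higher cells lie in smaller homological degrees. We prove this for all finite Coxeter groups in characteristic zero. In positive characteristic we only reduce it to the monotonicity of the homological shift. For Weyl groups in characteristic zero, results of this kind go back to \cite{BFO}, and an analogue for categorical Lie algebra actions is proved in \cite{HLLY}.

By Theorem~\ref{thmA}, the full twist acts on each object of a cell as a shift. In Section~\ref{s5} we ask whether these isomorphisms come from one chain map. We conjugate such a map by the half twist and compute the result in two ways. One way gives a sign depending on the degree of the map, and the other gives a sign independent of the cell. The comparison yields a parity condition on the eigenvalue, and Section~\ref{s6} lists cells which violate it. Our main result is the following.

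\begin{theorem}\label{thmB}
Let $W$ be of type $H_3$, $H_4$, $E_7$ or $E_8$. Then the full twist in the homotopy category of Soergel bimodules over $\mathbb{C}$ is neither categorically diagonalizable nor prediagonalizable. The same is true for all its odd positive powers and, in types $E_7$ and $E_8$, in every odd characteristic.
\end{theorem}

The cells responsible for this failure are the well-known exceptional cells. Ostrik \cite{Os} showed that, in types $E_7$ and $E_8$, their asymptotic categories have a nontrivial associator. We do not use that result. Our obstruction vanishes for even powers of the full twist, and we make no claim about these or about the remaining Coxeter types.

\section{Setup}\label{s2}

\subsection{Hecke categories}\label{s2.1}

Throughout, $\Bbbk$ is an algebraically closed field, $(W,S)$ is a finite Coxeter system, $w_0$ is its longest element and $N=\ell(w_0)$. We fix a realization $V$ over $\Bbbk$ satisfying the standing assumptions of \cite{EW2}. The main examples are the geometric representation over $\mathbb{C}$ and the Demazure surjective realizations given by root data. Let $R=\mathrm{Sym}(V^*)$, with $V^*$ in degree two.

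Let $\cH$ be the associated idempotent complete Hecke category, with unit $\one$ and grading shift $(1)$. For the geometric representation this is the category of Soergel bimodules. Tensor products are written as juxtaposition. We use the following facts, see \cite{So,EW2,JW}.
\begin{enumerate}[(I)]
\item\label{H1} The category $\cH$ is Krull-Schmidt, with indecomposable objects $B_w(i)$ for $w\in W$ and $i\in\mathbb{Z}$. Each $B_w$ is a summand of a Bott-Samelson object, that is, of a product of objects $B_s$ with $s\in S$. The classes $b_w=[B_w]$ form a basis of the Hecke algebra, where $v=[\one(1)]$.
\item\label{H2} Graded morphism spaces are finitely generated over $R$, the graded endomorphism ring of $\one$ is $R$, and the left and right actions of $R^W$ agree.
\item\label{H3} Each object $B$ has a two-sided dual $B^*$, and $B_w^*\cong B_{w^{-1}}$. There is also a contravariant monoidal involution $\mathbb{D}$ with $\mathbb{D}(B_w(i))\cong B_w(-i)$.
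\item\label{H4} If $sx<x$, then $B_sB_x\cong B_x(1)\oplus B_x(-1)$. If $B_y(i)$ is a summand of $B_sB$ for some $B$, then $sy<y$.
\end{enumerate}
The basis $\{b_w\}$ is the $p$-canonical basis. For the geometric representation it is the Kazhdan-Lusztig basis, see \cite{EW1}.

\subsection{Rouquier complexes}\label{s2.2}

Every object of $K^b(\cH)$ is isomorphic to a minimal complex, which is unique up to isomorphism of complexes. A \emph{term} of a complex is an indecomposable summand of one of its components.

For $s\in S$ let $F_s$ be the complex $B_s\to\one(1)$, placed in degrees $0$ and $1$. Its class is $H_s=b_s-v$. The $F_s$ are invertible in $K^b(\cH)$ and satisfy the braid relations, see \cite{Ro} and \cite[Section~6]{ARV}. Fix a reduced expression $w_0=s_1\cdots s_N$. The \emph{half twist} is $T=F_{s_1}\cdots F_{s_N}$, with class $H_{w_0}$, and the \emph{full twist} is $T^2$. With $s'=w_0sw_0$ we have $TF_s\cong F_{s'}T$.

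Set $U=\one(1)[-1]$ and let $\iota_s:U\to F_s$ be the inclusion of the component of degree one.

\begin{lemma}\label{lem3}
\begin{enumerate}[$($a$)$]
\item\label{lem3.1} The space $\Hom(U,F_s)$ has basis $\iota_s$, and $\Cone(\iota_s)\cong B_s$.
\item\label{lem3.2} We have $TB_s\cong B_{s'}T$. Hence conjugation by $T^{\pm1}$ preserves both $\cH$ and the class of Bott-Samelson objects, up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Chain maps $U\to F_s$ are scalar multiples of $\iota_s$. There are no homotopies, since $\Hom(\one(1),B_s)=0$. The quotient of $F_s$ by $U$ is $B_s$, which proves \eqref{lem3.1}.

Conjugation by $T$ is a monoidal triangulated autoequivalence taking $U$ to $U$ and $F_s$ to $F_{s'}$. By \eqref{lem3.1}, it takes $\iota_s$ to a nonzero multiple of $\iota_{s'}$, and hence $B_s$ to $B_{s'}$. Claim \eqref{lem3.2} now follows from (\ref{H1}).
\end{proof}

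\subsection{Eigenmaps}\label{s2.3}

An \emph{eigenmap} for $Z\in K^b(\cH)$ is a morphism $\alpha:\one\to Z(m)[d]$ with $m,d\in\mathbb{Z}$. We consider two properties of $Z$.
\begin{enumerate}[(D1)]
\item There are eigenmaps $\alpha_1,\dots,\alpha_r$ with $\Cone(\alpha_1)\cdots\Cone(\alpha_r)\cong0$.
\item There are eigenmaps $\alpha_1,\dots,\alpha_r$ and complexes $P_1,\dots,P_r$, all in $K^-(\cH)$ or all in $K^+(\cH)$, such that $\Cone(\alpha_i)P_i\cong0$ for all $i$ and $\one$ lies in the triangulated subcategory generated by the $P_i$.
\end{enumerate}
A complex which is categorically prediagonalizable in the sense of \cite{EH1} satisfies (D1). A categorically diagonalizable complex satisfies (D2), with its projectors as the $P_i$. Nothing else from these definitions will be used.

\section{Cells and cell subquotients}\label{s3}

\subsection{Orders and cells}\label{s3.1}

We write $x\leq_Ly$ if a shift of $B_y$ is a summand of $BB_x$ for some $B\in\cH$. The two-sided preorder $\leq_J$ is defined by multiplying on both sides. The equivalence classes are the left and two-sided \emph{cells}. Thus $\{e\}$ is the lowest cell, as in \cite{MM} and opposite to \cite{EH2,EJ}. Our left cells are called right cells in \cite{MM}.

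Let $\overline{\cH}$ be the quotient of $\cH$ by the ideal generated by the $W$-invariant polynomials of positive degree. By (\ref{H1})--(\ref{H3}), it is a monoidal category with the same indecomposable objects, and it becomes a fiat category in the sense of \cite{MM} once the grading is forgotten. Consequently, $x\sim_Jx^{-1}$ by \cite[Lemma~26]{MM}. Moreover, different left cells inside a two-sided cell are incomparable by \cite[Corollary~19]{KM}, that is,
\begin{equation}\label{eq1}
x<_Ly\quad\text{implies}\quad x<_Jy.
\end{equation}

\subsection{The principal $2$-representation}\label{s3.2}

Let $\cA$ be the category of contravariant linear functors of finite length from $\overline{\cH}$ to vector spaces. We identify $\overline{\cH}$ with the category of projective objects in $\cA$, and denote by $L_w$ the simple top of $B_w$. The left multiplication extends to an action of $\cH$ on $\cA$ by exact functors, given by $(BM)(X)=M(B^*X)$. The functors $B$ and $B^*$ are biadjoint. There is a similar exact action on the right.

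The formula $M^{\vee}(X)=\Hom_{\Bbbk}(M(\mathbb{D}X),\Bbbk)$ defines an exact duality on $\cA$. It fixes each $L_w$ and satisfies $(BM)^{\vee}\cong(\mathbb{D}B)M^{\vee}$.

Let $\cL$ be a left cell. We need the following two results from \cite[Lemma~13 and Proposition~17]{MM}, both understood up to grading shift.
\begin{itemize}
\item For $x\in\cL$, all composition factors $L_y$ of $BL_x$ satisfy $y\leq_Lx$.
\item There is $g\in\cL$ such that $B_xL_g$ has simple top $L_x$ for every $x\in\cL$.
\end{itemize}

\subsection{Cell subquotients}\label{s3.3}

Factor out from $\overline{\cH}$ all morphisms which pass through sums of objects $B_y(i)$ with $y\not\leq_L\cL$. In the quotient, let $\mathbf{M}_{\cL}$ be the full additive subcategory generated by all $B_x(i)$ with $x\in\cL$. It is stable under left multiplication by $\cH$. Its split Grothendieck group is the \emph{cell module} of $\cL$, and the cell $2$-representation of \cite{MM} is the abelianization of a quotient of it.

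Let $\cA_{\cL}$ be the category of contravariant linear functors of finite length on $\mathbf{M}_{\cL}$. It is a Serre subquotient of $\cA$, with simple objects $L_x(i)$, $x\in\cL$, and it inherits an action of $\cH$ by exact functors. Hence $K^b(\cH)$ acts on the bounded and on the one-sidedly bounded derived categories of $\cA_{\cL}$. Likewise, $K^{\pm}(\cH)$ acts on $D^{\pm}(\cA_{\cL})$.

\begin{lemma}\label{lem4}
Let $L$ and $L'$ be simple objects of $\cA_{\cL}$.
\begin{enumerate}[$($a$)$]
\item\label{lem4.1} There is $B\in\cH$ such that $L'$ is a quotient of $BL$.
\item\label{lem4.2} There is $B\in\cH$ such that $L'$ is a subobject of $BL$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to argue in $\cA$, and we suppress grading shifts. Let $x,y\in\cL$. Dualizing the surjection $B_xL_g\to L_x$ gives an injection $L_x\to B_xL_g$. By adjunction, we get a surjection $B_x^*L_x\to L_g$. Therefore $B_yB_x^*L_x$ surjects onto $B_yL_g$, and hence onto $L_y$. This proves \eqref{lem4.1}, and \eqref{lem4.2} follows by duality.
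\end{proof}

\begin{lemma}\label{lem5}
\begin{enumerate}[$($a$)$]
\item\label{lem5.1} If $x\in\cL$ and $sx>x$, then $B_sL_x=0$.
\item\label{lem5.2} Any two simple objects of $\cA_{\cL}$ are joined by a chain of grading shifts and non-split extensions between simple objects.
\end{enumerate}
\end{lemma}

\begin{proof}
We again suppress shifts. By adjunction, $[B_sL_x:L_y]$ is the multiplicity of $B_x$ as a summand of $B_sB_y$. So \eqref{lem5.1} follows from (\ref{H4}).

Let $sx<x$ and let $L_y$ be a quotient of $B_sL_x$. By adjunction, $L_x$ is a subobject of $B_sL_y$. Hence $B_y$ is a summand of $B_sB_x$, and $y=x$ by (\ref{H4}). Thus the top of $B_sL_x$ consists of copies of $L_x$, so $B_sL_x$ lies in the block of $L_x$. Together with \eqref{lem5.1} and exactness, this shows that each $B_s$ preserves all blocks. By (\ref{H1}), so does every object of $\cH$. Now \eqref{lem5.2} follows from Lemma~\ref{lem4}.
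\end{proof}

\section{The action of the half twist}\label{s4}

\subsection{The half twist on a cell subquotient}\label{s4.1}

The next statement can also be derived from the projectivity theorem \cite[Theorem~2]{KMMZ}. We give a direct proof.

\begin{proposition}\label{prop6}
For each left cell $\cL$ there is an integer $c$ such that $T[c]$ restricts to an exact autoequivalence of $\cA_{\cL}$.
\end{proposition}

\begin{proof}
Let $n$ and $n'$ be the largest and the smallest integer $i$, respectively, such that $H^i(T^{-1}M)\neq0$ for some $M\in\cA_{\cL}$. Then $\Psi=H^n(T^{-1}{}_-)$ is a nonzero right exact endofunctor of $\cA_{\cL}$, and $\Psi'=H^{n'}(T^{-1}{}_-)$ is a nonzero left exact one.

Assume that $\Psi L=0$ for some simple $L$. By Lemma~\ref{lem3}\eqref{lem3.2}, for every $B\in\cH$ there is $B'\in\cH$ with $T^{-1}B\cong B'T^{-1}$. Hence $\Psi(BL)\cong B'\Psi L=0$. By Lemma~\ref{lem4}\eqref{lem4.1}, $\Psi$ kills all simple objects, so $\Psi=0$, a contradiction. Therefore $\Psi$ kills no simple object and, being right exact, no nonzero object. Using Lemma~\ref{lem4}\eqref{lem4.2}, we see that the same holds for $\Psi'$.

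Let $M\neq0$, and let $j$ and $j'$ be the largest and the smallest degree in which $TM$ has nonzero cohomology. The truncation triangles give
\[
H^{n+j}(T^{-1}TM)\cong\Psi H^j(TM)\neq0,\qquad
H^{n'+j'}(T^{-1}TM)\cong\Psi'H^{j'}(TM)\neq0.
\]
As $T^{-1}TM\cong M$, we get $j=-n$ and $j'=-n'$. Since $j'\leq j$ and $n'\leq n$, all four numbers are determined by $c=j=j'=-n=-n'$. Thus both $T[c]$ and its inverse preserve $\cA_{\cL}$, and the claim follows.
\end{proof}

\subsection{Minimal complexes}\label{s4.2}

Here is the precise form of Theorem~\ref{thmA}.

\begin{theorem}\label{thm7}
For each two-sided cell $\lambda$ there are integers $\bc(\lambda)$ and $\bfm(\lambda)$, and an involution $\sigma$ of $\lambda$ preserving its left cells, such that the following holds for all $x\in\lambda$.
\begin{enumerate}[$($a$)$]
\item\label{thm7.1} The minimal complex of $TB_x$ has the term $B_{\sigma(x)}(\bfm(\lambda))$ in degree $\bc(\lambda)$. All its other terms are shifts of objects $B_y$ with $y>_J\lambda$.
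\item\label{thm7.2} Modulo the span of all $b_y$ with $y>_J\lambda$, we have
\[
H_{w_0}b_x\equiv(-1)^{\bc(\lambda)}v^{\bfm(\lambda)}b_{\sigma(x)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cL$ be the left cell of $x$ and $Y$ the minimal complex of $TB_x$. Every term $B_y(i)$ of $Y$ satisfies $y\geq_Lx$. The image of $Y$ in $K^b(\mathbf{M}_{\cL})$ is obtained by deleting the terms with $y\notin\cL$, and it is still minimal. By Proposition~\ref{prop6}, this image is isomorphic to an indecomposable projective object of $\cA_{\cL}$ placed in a single degree. Hence $Y$ has exactly one term from $\cL$, say $B_{\sigma(x)}(m_x)$ in degree $c_x$, and $\sigma$ permutes $\cL$. By \eqref{eq1}, the other terms satisfy $y>_J\lambda$.

Let $y\in\lambda$. Choose Bott-Samelson objects $B$ and $C$ such that a shift of $B_y$ is a summand of $BB_xC$. We work modulo the tensor ideal generated by the cells higher than $\lambda$. Write $BB_xC\cong\bigoplus_{z\in\lambda}h_zB_z$, where the $h_z$ are graded multiplicities. By Lemma~\ref{lem3}\eqref{lem3.2}, $TB\cong B'T$ for a Bott-Samelson object $B'$. Computing $TBB_xC$ in two ways gives
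\[
\bigoplus_{z\in\lambda}h_zB_{\sigma(z)}(m_z)[-c_z]\cong B'B_{\sigma(x)}C(m_x)[-c_x].
\]
As $h_y\neq0$, we get $c_y=c_x$. Further, $v^{m_y-m_x}h_y$ is the graded multiplicity of $B_{\sigma(y)}$ in $B'B_{\sigma(x)}C$. Both this multiplicity and $h_y$ are invariant under $v\mapsto v^{-1}$, by (\ref{H3}). Hence $m_y=m_x$.

This proves \eqref{thm7.1} and \eqref{thm7.2}, apart from $\sigma^2=\mathrm{id}$. The latter follows from \eqref{thm7.2} at $v=1$, since $w_0^2=e$.
\end{proof}

\subsection{The remaining terms}\label{s4.3}

In part \eqref{prop8.2} below, $\ba$ denotes Lusztig's $\ba$-function.

\begin{proposition}\label{prop8}
\begin{enumerate}[$($a$)$]
\item\label{prop8.1} Assume that $\lambda<_J\mu$ always implies $\bc(\lambda)>\bc(\mu)$. Then, in Theorem~\ref{thm7}\eqref{thm7.1}, all terms from higher cells lie in degrees smaller than $\bc(\lambda)$.
\item\label{prop8.2} For the geometric representation over $\mathbb{C}$ we have $\bc(\lambda)=\ba(w_0\lambda)$, and the assumption of \eqref{prop8.1} is satisfied.
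\end{enumerate}
\end{proposition}

\begin{proof}
We prove \eqref{prop8.1} by downward induction on $\lambda$. Let $Y$ be the minimal complex of $TB_x$, and assume that the claim fails for $Y$. Then the highest nonzero component of $Y$ has degree $j\geq\bc(\lambda)$ and contains a term $B_y(i)$ with $y>_J\lambda$. View $Y$ as a minimal complex of projective objects in $\cA$. Then $H^j(Y)$ surjects onto $L_y(i)$. Right multiplication by $B_y^*$ is exact, and it does not kill $L_y$ because $(L_yB_y^*)(\one)=L_y(B_y)$. Hence $H^j(YB_y^*)\neq0$.

On the other hand, $YB_y^*\cong T(B_xB_y^*)$, and every summand $B_z(k)$ of $B_xB_y^*$ satisfies $z\geq_Jy^{-1}\sim_Jy>_J\lambda$. By induction and our assumption, $YB_y^*$ is isomorphic to a complex in degrees smaller than $\bc(\lambda)$. This contradiction proves \eqref{prop8.1}.

For \eqref{prop8.2} we use the properties P1, P4 and P11 of the $\ba$-function and the fact that multiplication by $w_0$ reverses $\leq_J$, see \cite[Chapters~11, 14 and 15]{Lu1}. They apply to all finite Coxeter groups by \cite{EW1}. We also use the formula $\bfm(\lambda)=\ba(w_0\lambda)-\ba(\lambda)$ from \cite{Ma,Lu2}.

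By \cite[Theorem~6.9]{EW1}, all terms in degree $j$ of the minimal complex of $T$ have the form $B_z(j)$. By the inversion formula \cite[Theorem~3.1]{KL}, the coefficient of $b_z$ in $H_{w_0}$ is, up to sign, the coefficient of the identity in the standard basis expansion of $b_{w_0z}$. So P1 shows that $B_z(j)$ can occur only for $j\geq\ba(w_0z)$.

Put $c=\bc(\lambda)$. The term $B_{\sigma(x)}(\bfm(\lambda))$ is a summand of $B_z(c)B_x$ for some term $B_z(c)$ of the minimal complex of $T$. Then $z\leq_J\lambda$, so $c\geq\ba(w_0z)\geq\ba(w_0\lambda)$. By the definition of $\ba$, we also have $c-\bfm(\lambda)\leq\ba(\lambda)$, that is, $c\leq\ba(w_0\lambda)$. Thus $c=\ba(w_0\lambda)$. Strict monotonicity follows from P4 and P11.
\end{proof}

\section{Eigenmaps of the full twist}\label{s5}

In this section we fix $j\geq1$ and set
\[
Z=T^{2j},\qquad E^{d,m}=\Hom_{K^b(\cH)}(\one,Z(m)[d]).
\]

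\subsection{Eigenmaps on a cell}\label{s5.1}

Let $\cL$ be a left cell inside a two-sided cell $\lambda$. An element $\alpha\in E^{d,m}$ gives natural morphisms $\alpha_X:X\to ZX(m)[d]$ in the derived categories of $\cA_{\cL}$. We call $\alpha$ an \emph{$\cL$-equivalence} if $\alpha_M$ is invertible for all $M\in\cA_{\cL}$.

\begin{lemma}\label{lem9}
Let $\alpha\in E^{d,m}$. Assume that $\alpha_X$ is invertible for some nonzero $X$ in $D^-(\cA_{\cL})$ or in $D^+(\cA_{\cL})$.
\begin{enumerate}[$($a$)$]
\item\label{lem9.1} We have $d=2j\bc(\lambda)$, and $\alpha$ is an $\cL$-equivalence.
\item\label{lem9.2} There is a linear map $r:E^{d,m}\to\Bbbk$ such that $\beta_L=r(\beta)\alpha_L$ for all $\beta\in E^{d,m}$ and all simple $L\in\cA_{\cL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop6}, $G=Z(m)[2j\bc(\lambda)]$ is an exact autoequivalence of $\cA_{\cL}$. Comparing the extreme cohomological degrees of $X$ and $ZX(m)[d]$ gives $d=2j\bc(\lambda)$. So $\alpha$ is a natural transformation from the identity to $G$. It is invertible on each cohomology object of $X$. If $L$ is a simple quotient of such an object, then $\alpha_L$ is surjective, and hence invertible.

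Let $0\to L'\to M\to L''\to0$ be a non-split extension of simple objects. Its image under $G$ does not split either. If $\alpha_{L'}=0$ and $\alpha_{L''}$ is invertible, then $\alpha_M$ factors through $L''$ and splits the image sequence. If $\alpha_{L''}=0$ and $\alpha_{L'}$ is invertible, then $\alpha_M$ has image in $GL'$ and splits the original sequence. So $\alpha_{L'}$ is invertible if and only if $\alpha_{L''}$ is. By Lemma~\ref{lem5}\eqref{lem5.2}, $\alpha$ is invertible on all simple objects. Now \eqref{lem9.1} follows from the five lemma.

For $\beta\in E^{d,m}$, choose a simple $L$ and define $r(\beta)$ by $\beta_L=r(\beta)\alpha_L$. Then $\beta-r(\beta)\alpha$ vanishes on $L$, so it is not an $\cL$-equivalence. By \eqref{lem9.1}, it vanishes on every simple object. This proves \eqref{lem9.2}.
\end{proof}

\subsection{Conjugation by simple reflections}\label{s5.2}

From now on $d$ is even, so the shift $[d]$ commutes with tensor products without signs.

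Let $Y\in K^b(\cH)$ be invertible and let $b:YZ\to ZY$ be an isomorphism. Since right multiplication by $Y$ is an equivalence, there is a unique linear endomorphism $\ad_b$ of $E^{d,m}$ such that
\[
\ad_b(\alpha)\otimes\mathrm{id}_Y=b\circ(\mathrm{id}_Y\otimes\alpha).
\]
The automorphism group of the invertible object $YZ$ is $\Bbbk^{\times}$. Hence $b$ is unique up to a scalar, and changing $b$ rescales $\ad_b$ by the same scalar on all the spaces $E^{d,m}$. If $b$ and $b'$ are given for $Y$ and $Y'$, then the composite isomorphism $YY'Z\to ZYY'$ gives the operator $\ad_b\circ\ad_{b'}$.

The full twist is central in the braid group, so there is an isomorphism $\psi_s:F_sZ\to ZF_s$. We normalize it as follows. Let $u_X:UX\to XU$ be the standard isomorphism, which is natural in $X$ and compatible with the shifts $(m)$ and $[d]$. By Lemma~\ref{lem3}\eqref{lem3.1} and invertibility of $Z$, the space $\Hom(UZ,ZF_s)$ has dimension one. So we may rescale $\psi_s$ to achieve
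\begin{equation}\label{eq2}
\psi_s\circ(\iota_s\otimes\mathrm{id}_Z)=(\mathrm{id}_Z\otimes\iota_s)\circ u_Z.
\end{equation}
We write $\ad_s$ for $\ad_{\psi_s}$. This normalization does not involve any cell.

\begin{lemma}\label{lem10}
If $L\in\cA_{\cL}$ satisfies $B_sL=0$, then $\ad_s(\alpha)_L=\alpha_L$ for all $\alpha\in E^{d,m}$.
\end{lemma}

\begin{proof}
Compose the equation defining $\ad_s(\alpha)$ with $\iota_s$. Using the interchange law, \eqref{eq2} and naturality of $u$, we obtain
\begin{align*}
(\mathrm{id}_Z\otimes\iota_s)\circ(\ad_s(\alpha)\otimes\mathrm{id}_U)
&=\psi_s\circ(\iota_s\otimes\mathrm{id}_Z)\circ(\mathrm{id}_U\otimes\alpha)\\
&=(\mathrm{id}_Z\otimes\iota_s)\circ(\alpha\otimes\mathrm{id}_U).
\end{align*}
Evaluate this at $L$. The morphism $(\iota_s)_L$ is invertible, since its cone is $B_sL=0$. Hence $\ad_s(\alpha)$ and $\alpha$ agree on $UL$, which is a shift of $L$.
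\end{proof}

\subsection{Conjugation by the half twist}\label{s5.3}

For the rest of the section we make the following assumption.
\begin{itemize}
\item[($*$)] The characteristic of $\Bbbk$ is not $2$, the element $w_0$ acts on $V$ as $-1$, and $\cH$ is a full monoidal subcategory of the category of graded $R$-bimodules, with $B_s=R\otimes_{R^s}R(1)$.
\end{itemize}
Fix $\zeta\in\Bbbk$ with $\zeta^2=-1$. Our convention for the grading shift is $M(m)_i=M_{i+m}$.

\begin{proposition}\label{prop11}
There is $\varepsilon\in\Bbbk^{\times}$ such that, for all $m$ and all even $d$, the operator $\ad_{s_1}\circ\cdots\circ\ad_{s_N}$ acts on $E^{d,m}$ as the scalar $\varepsilon\zeta^{-m}$.
\end{proposition}

\begin{proof}
For a graded bimodule $M$, let $\tau M$ be obtained from $M$ by twisting both actions by $w_0$. Represent $T^{-1}$ by the product of the complexes $F_s^{-1}=(\one(-1)\to B_s)$ in reverse order. The complex $F_s^{\pm1}$ has cohomology only in degree zero, namely $R(\mp1)$ with one action twisted by $s$. It is homotopy equivalent to this cohomology as a complex of left modules, and also as a complex of right modules. Hence, for $B\in\cH$, we have an isomorphism $H^0(TBT^{-1})\cong\tau B$, natural in $B$ and compatible with grading shifts.

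By Lemma~\ref{lem3}\eqref{lem3.2}, the complex $TBT^{-1}$ is homotopy equivalent to one bimodule in degree zero. It is therefore the direct sum of its zeroth cohomology and a contractible complex. Denoting by $t_{\leq0}$ the smart truncation, we see that both maps in
\[
TBT^{-1}\longleftarrow t_{\leq0}(TBT^{-1})\longrightarrow\tau B
\]
are homotopy equivalences of complexes of bimodules. These maps are strictly natural in $B$. Apply them to the components of a bounded complex $X$ over $\cH$ and take total complexes. By induction on the length of $X$, the resulting maps are homotopy equivalences as well. This gives an isomorphism
\[
\eta_X:TXT^{-1}\longrightarrow\tau X
\]
in the homotopy category of bimodules, natural in $X$ and compatible with $(m)$ and $[d]$. (A homotopy coherent description of conjugation by $T$ is given in \cite{EH3}.)

Let $\varphi_X:X\to\tau X$ be multiplication by $\zeta^i$ in internal degree $i$. This is a map of complexes of bimodules, because $w_0$ acts on $R_i$ as $\zeta^i$. It is natural in $X$, but it does not commute with the grading shift: we have $\varphi_{X(m)}=\zeta^{-m}\varphi_X(m)$. By ($*$), the composite $\kappa_X=\varphi_X^{-1}\circ\eta_X$ is a natural isomorphism $TXT^{-1}\to X$ in $K^b(\cH)$. It satisfies
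\[
\kappa_{X(m)[d]}=\zeta^m\,\kappa_X(m)[d].
\]
For $\alpha\in E^{d,m}$, naturality of $\kappa$ thus reads
\[
\zeta^m\,\kappa_Z\circ(\mathrm{id}_T\otimes\alpha\otimes\mathrm{id}_{T^{-1}})=\alpha\circ\kappa_{\one}.
\]

Multiply this by $T$ on the right and use a fixed isomorphism $T^{-1}T\cong\one$. Then $\kappa_Z$ becomes an isomorphism $b:TZ\to ZT$, and $\kappa_{\one}$ becomes an automorphism of $T$, that is, a nonzero scalar $\gamma$. We obtain $\ad_b(\alpha)=\gamma\zeta^{-m}\alpha$. Finally, $\ad_{s_1}\circ\cdots\circ\ad_{s_N}$ is the operator attached to another isomorphism $TZ\to ZT$. So it differs from $\ad_b$ by a scalar independent of $d$ and $m$.
\end{proof}

\subsection{The parity obstruction}\label{s5.4}

\begin{proposition}\label{prop12}
Assume $(*)$. Let $\cL$ be a left cell such that, for every $s\in S$, there is $x\in\cL$ with $sx>x$. If $E^{d,m}$ contains an $\cL$-equivalence, then
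\[
m\equiv-2jN\pmod 4.
\]
\end{proposition}

\begin{proof}
Let $\alpha\in E^{d,m}$ be an $\cL$-equivalence. By Lemma~\ref{lem9}, $d$ is even and we have a linear form $r$ on $E^{d,m}$ with $r(\alpha)=1$. By Lemma~\ref{lem5}\eqref{lem5.1}, each $B_s$ kills some simple object of $\cA_{\cL}$. Evaluating at this object and using Lemma~\ref{lem10}, we get $r\circ\ad_s=r$. This holds for all $s\in S$, so Proposition~\ref{prop11} gives
\begin{equation}\label{eq3}
\varepsilon\zeta^{-m}=1.
\end{equation}

To find $\varepsilon$, consider the left cell $\{e\}$, which also satisfies our hypothesis. The highest component of the complex $Z$ is $\one(2jN)$ in degree $2jN$. Its inclusion into $Z$ is an element of $E^{2jN,-2jN}$. All other components of $Z$ act on $\cA_{\{e\}}$ as zero, so this element is an $\{e\}$-equivalence. For it, \eqref{eq3} reads $\varepsilon\zeta^{2jN}=1$. Hence $\zeta^{m+2jN}=1$. As $\zeta$ has order four, the claim follows.
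\end{proof}

For an irreducible complex character $\chi$ of $W$, set
\[
f(\chi)=\sum_{t}\frac{\chi(t)}{\chi(e)}\in\mathbb{Z},
\]
where $t$ runs through the $N$ reflections of $W$. By \cite[Theorem~9.2.2]{GP}, rewritten in our normalization, $H_{w_0}^2$ acts as $v^{-2f(\chi)}$ on the simple module of the Hecke algebra corresponding to $\chi$.

\begin{theorem}\label{thm13}
Assume that $(*)$ holds and that all reflections of $W$ are conjugate. Assume further that $f(\chi)+N$ is odd for some irreducible character $\chi$. Then, for every odd $j\geq1$, the complex $T^{2j}$ satisfies neither {\rm(D1)} nor {\rm(D2)}.
\end{theorem}

\begin{proof}
The regular module of the Hecke algebra is filtered by cell modules. Choose a left cell $\cL$ whose cell module, over a splitting field, has the constituent corresponding to $\chi$.

We first check the hypothesis of Proposition~\ref{prop12}. Assume that $sx<x$ for some $s$ and all $x\in\cL$. By (\ref{H4}), $H_s$ then acts on the cell module as $v^{-1}$, so $\chi(s)=\chi(e)$. As all reflections are conjugate, $f(\chi)=N$. This contradicts the assumption that $f(\chi)+N$ is odd.

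Next we show that there is no $\cL$-equivalence. Assume that $\alpha\in E^{d,m}$ is one. Then $d$ is even and $ZB_x(m)[d]\cong B_x$ in $K^b(\mathbf{M}_{\cL})$ for all $x\in\cL$. Hence $v^mH_{w_0}^{2j}$ acts on the cell module as the identity, which forces $m=2jf(\chi)$. By Proposition~\ref{prop12}, the number $j(f(\chi)+N)$ is even, a contradiction.

By Lemma~\ref{lem9}, it follows that the cone of an eigenmap for $Z$ kills no nonzero object of $D^-(\cA_{\cL})$ or $D^+(\cA_{\cL})$. Let $L\in\cA_{\cL}$ be simple. Then no finite product of such cones kills $L$, so (D1) fails. If (D2) holds, then $L$ lies in the triangulated subcategory generated by the objects $P_iL$. One of these is therefore nonzero, and it is killed by $\Cone(\alpha_i)$. Hence (D2) fails as well.
\end{proof}

\section{Examples}\label{s6}

\subsection{Type $A_1$}\label{s6.1}

Here $N=1$, and the minimal complex of $T^2$ is
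\[
B_s(-1)\longrightarrow B_s(1)\longrightarrow\one(2),
\]
in degrees $0$, $1$ and $2$. The two eigenmaps from \cite{EH2} are the unit map $\one\to B_s(1)$, which lies in $E^{0,2}$, and the inclusion of the last component, which lies in $E^{2,-2}$. Both satisfy $m\equiv-2N\pmod4$. The two characters have $f(\chi)=\pm1$, so Theorem~\ref{thm13} does not apply.

\subsection{Type $C_2$ in characteristic two}\label{s6.2}

This case was worked out in \cite{EJ}. For a suitable labelling $S=\{s,t\}$, the object $B_sB_tB_s$ is indecomposable and $\{s\}$ is a cell. On $\mathbf{M}_{\{s\}}$, the complex $F_s$ acts on objects as $(-1)$ and $F_t$ acts as $(1)[-1]$. Hence $\bc(\{s\})=2$ and $\bfm(\{s\})=0$. In characteristic zero, the cell of $s$ has $\bc=1$. So the homological shift in Theorem~\ref{thm7} depends on the characteristic.

\subsection{Types $H_3$, $H_4$, $E_7$ and $E_8$}\label{s6.3}

\begin{proof}[Proof of Theorem~\ref{thmB}]
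In each of these types all reflections are conjugate and $w_0$ acts as $-1$. Condition ($*$) therefore holds for Soergel bimodules attached to the geometric representation over $\mathbb{C}$. In types $E_7$ and $E_8$ it also holds for the realization given by a semisimple root datum in odd characteristic. Indeed, this realization is faithful by Minkowski's lemma, and for a faithful realization the description of $\cH$ in \cite{Ab} makes it a full subcategory of graded bimodules.

By Subsection~\ref{s2.3} and Theorem~\ref{thm13}, it remains to find a character $\chi$ with $f(\chi)+N$ odd. Here $f(\chi)=N\chi(s)/\chi(e)$ for any $s\in S$. The exceptional characters, see \cite[Example~9.2.3]{GP}, have the following values.
\[
\begin{array}{c||c|c|c|c}
W&N&\chi(e)&\chi(s)&f(\chi)\\ \hline
H_3&15&4&0&0\\
H_4&60&16&\pm4&\pm15\\
E_7&63&512&0&0\\
E_8&120&4096&\pm512&\pm15
\end{array}
\]
In each row $f(\chi)+N$ is odd, which completes the proof.
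\end{proof}

The first row can be checked without tables. The group of type $H_3$ is the product of $\{\pm1\}$ and the alternating group on five letters, and its reflections are the elements $-g$, where $g$ is a double transposition. The character $\chi$ is the permutation character of degree five minus the trivial character. It vanishes on reflections because $g$ fixes exactly one letter. Thus, on the corresponding cell, the full twist sends every $B_x$ to $B_x[-6]$ with no grading shift, by Theorem~\ref{thm7} and Proposition~\ref{prop8}, since $\ba=3$ on this cell. By Proposition~\ref{prop12}, an eigenmap inducing these isomorphisms would need $m\equiv2\pmod4$, whereas the eigenvalue forces $m=0$.

\end{document}
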